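# Finite generation of the preordering of non-negative polynomials on a compact plane domain

Claude

*Autonomous unpublished manuscript*

**0. Introduction.** Let $S\subseteq\mathbf R^n$ be a compact semialgebraic set and let $P(S)$ be the preordering of all polynomials that are non-negative on $S$. It is finitely generated precisely when there are $g_1,\dots,g_m\in P(S)$ such that every $f\in P(S)$ has the form $\sum\sigma_jg_j$, with sums of squares $\sigma_j$. For basic closed $S$, Schmüdgen's theorem [Sm] gives such representations of the strictly positive polynomials. When zeros are allowed, $P(S)$ is always finitely generated for $n=1$ [KM], and never when $\dim S\ge3$ [S1].

In dimension two both behaviors occur. Scheiderer [S3] proved finite generation for sets cut out by smooth curves with normal crossings. Cimprič, Kuhlmann and Marshall [CKM] allowed certain tangencies. The saturated preorderings with one generator in two-dimensional power series rings are classified in [S4] and [F]. These results test a given system of generators. To our knowledge it has remained open which plane sets admit any finite system, even among sets homeomorphic to a disc. Here we settle this for all compact plane domains.

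**Theorem:** *Let $S\subseteq\mathbf R^2$ be a compact semialgebraic set which is a topological surface with boundary, and let $C$ be the Zariski closure of $\partial S$. Then $P(S)$ is finitely generated if and only if the following hold.*

1) *$C$ meets the interior of $S$ in a finite set.*

2) *At each boundary point, $S$ is given in suitable analytic coordinates by one of*
$$\{y\ge0\},\quad \{y\ge0,\ y\ge x^{2k-1}\},\quad \{x\ge0,\ 0\le y\le x^{k+1}\},\quad \{y^2\ge x^{2k+1}\}\qquad(k\ge1),$$
$$\{y\ge0,\ y^2\ge x^3\},\quad \{y^3+x^4\ge0\},\quad \{y^3+x^5\ge0\}.$$

3) *A component of $C$ containing an arc of $\partial S$ has only one complex branch at each point of the closure of that arc.*

Our main result, Theorem 6.2, is more general. It allows any number of sectors of $S$ to meet at a point, provided that their angles are positive. We do not treat points where a sector of angle zero meets another sector, nor sets with parts of dimension less than two.

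Section 1 fixes the notation for germs and divisorial valuations. In Section 2 we use ideals defined by inequalities to show that, when all angles are positive, any finite system of local generators can be replaced by products of boundary branches. Section 3 constructs representations from simple curve singularities. Sections 4 and 5 show that no other germs occur; the main step is the arithmetic of value semigroups in 4.3. Section 6 passes from germs to polynomials, and Section 7 gives the theorem above and some examples.

**1. Germs and valuations.** Let $\mathcal O=\mathbf R\{x,y\}$, with maximal ideal $\mathfrak m$, and let $r=(x^2+y^2)^{1/2}$. A *branch* is an irreducible element whose real zero set is a curve. This curve consists of two *half-branches*. Every other irreducible element is, up to sign, a norm from $\mathbf C\{x,y\}$. Hence every non-negative element of $\mathcal O$ is a sum of two squares.

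Through Section 5, $S$ is a closed semianalytic germ at the origin which is the closure of its interior. It is the whole plane or a finite union of closed *sectors*, separated by open *gaps*. We call $S$ *wide* if every sector has positive angle, and a *horn* if it is a single sector of angle zero. In a wide germ, the half-branches outside $S$ with a given tangent half-line form an interval in the cyclic order, and so lie in a single gap.

A *boundary branch* is a branch with a half in $\partial S$. A branch is *free* if it meets $S$ only at the origin. Borrowing a word from [KM], we call $g$ *natural* if $\pm g$ is a product, possibly empty, of distinct boundary branches. A *term* is an element $gs^2$ with $g$ natural.

A *signature* $\chi$ assigns a sign to each sector. Let $P_\chi=\{f\in\mathcal O\mid \chi f\ge0\text{ on }S\}$, and let $T_\chi$ be the set of sums of terms belonging to $P_\chi$. For $\chi=1$ we write $P$ and $T$.

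**Lemma 1.1:** *If $P=T$ and $P_\chi$ contains a natural element $g$, then $P_\chi=T_\chi$.*

*Proof.* For $h\in P_\chi$, write $gh$ as a sum of terms in $P$. Each term vanishes wherever $g$ vanishes on $S$, so it is divisible by $g$. The quotients are terms in $P_\chi$. ∎

By a *divisor* we mean the last exceptional curve $F$ of a finite sequence of quadratic transforms with real centers, each center after the first lying on the preceding exceptional curve. Let $v$ be its valuation, $\operatorname{gr}$ the associated graded ring of $\mathcal O$, and $\operatorname{in}(f)$ the initial form of $f$. Let $A$ be the log discrepancy of $v$.

The following facts are standard. On the model containing the last free center, $v$ is monomial with respect to the exceptional curve and a transversal curve; $q$ below is the image of the latter.

**1.2:** (See [ZS], Appendix 5; [Sp]; [FJ], Chapters 2 and 6.)

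a) *There are a branch $q$, with value semigroup $\Gamma'$ of conductor $c'$, and coprime positive integers $n,b$ with $b>nc'$, such that $\operatorname{gr}$ is the span in $\mathbf R[\tau,Q]$ of the monomials $\tau^iQ^j$, $i\in\Gamma'$, $j\ge0$. Here $\deg\tau=n$, $\deg Q=b$, $Q=\operatorname{in}(q)$, and*
$$A=n+b-nc'.$$
*We have $b>n$, except for the order valuation, where $n=b=1$.*

b) *Put $e=nb$. The function $Q^n/\tau^b$ identifies $F(\mathbf R)$ with $\mathbf R\cup\{\infty\}$. Call $\infty$ special unless $v$ is the order valuation, call $0$ special if $n>1$, and call all other points ordinary. Let $\ell_a$ denote an element with initial form $Q^n-a\tau^b$. For ordinary $a$ it is a branch, called a curvette of $F$. Its semigroup is $\Gamma=n\Gamma'+b\mathbf N$, which contains every integer $\ge e$. If $n=1$, any curvette can serve as $q$.*

c) *The initial form of an irreducible element is a constant times a power of an irreducible polynomial. In particular a branch $\delta$ determines a point $a\in F(\mathbf R)$, which we call its point and the point of its halves. Suppose $v(h)\ge v(f)=ke$ and $\operatorname{in}(f)$ does not vanish at $a$. Then $h/f$ tends along $\delta$ to the value at $a$ of the quotient of the components of degree $ke$.*

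d) *A half-branch with finite point has a position $(\tau_0,Q_0)$ over that point, with $\tau_0=\pm1$, such that along it*
$$f=\big(\operatorname{in}(f)(\tau_0,Q_0)+o(1)\big)\,t^{v(f)}$$
*for all $f\neq0$ and a suitable parameter $t>0$. The halves of a curvette have positions $(\tau_0,Q_0)$ and $((-1)^n\tau_0,(-1)^bQ_0)$. The half-branches with given $\tau_0$ form an interval, called a side, on which $Q_0$ is monotone. The branch $q$ has a half on each side. Except for the order valuation, all half-branches on a side have the same tangent half-line.*

For the order valuation we always choose coordinates so that the points under discussion are finite.

The *trace* of $S$ on $F$ is the set of points of half-branches in $S$. It is a finite union of closed intervals and points. We call $F$ *essential* if the trace contains an open interval. An open interval of ordinary points is *two-sided* if both halves of its curvettes lie in $S$, and *one-sided* if exactly one does.

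**Lemma 1.3:**

a) *For each free branch $\delta$ there is a divisor on which the trace contains a finite point, while the point of $\delta$ is finite and outside the trace.*

b) *If $S$ is wide, a divisor whose trace contains a finite point is essential.*

c) *If $F$ is essential and $h=O(f)$ on $S$, then $v(h)\ge v(f)$.*

*Proof.* a) Resolve the union of $\delta$ and the boundary branches. Follow the chain of exceptional curves from the first one to the one that meets $\delta$. On the last curve, the point of $\delta$ is outside the trace. Take the first curve $F$ with this property. If $F$ has a predecessor in the chain, the transform of $S$ reaches their intersection or passes beyond it. If it reaches the intersection, it contains a quadrant there. In either case the trace on $F$ contains a finite point.

b) This is clear for the order valuation. For other divisors, a sector of positive angle which meets a side is not contained in it, so it covers a ray of positions.

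c) Apply 1.2.d at a general position in $S$. ∎

**Example 1.** Let $v(x)=2$ and $v(y)=3$. Then $\operatorname{gr}=\mathbf R[\tau,Q]$, $e=6$ and $A=5$. The trace of $\{y^2\ge x^3\}$ is the complement of $(0,1)$, and all its intervals are two-sided. The germ $\{y\ge0,\ y^2\ge x^3\}$ has the same trace, but its intervals are one-sided.

**2. Natural generators.** We say that a subset $G\subseteq P_\chi$ *generates* $P_\chi$ if every element of $P_\chi$ is a sum of elements $gs^2$ with $g\in G$.

**Proposition 2.1:** *If $S$ is wide and $P_\chi$ has a finite generating set, then $P_\chi=T_\chi$.*

*Proof.* After dividing by sums of squares, we may assume that each generator is, up to sign, a product of distinct branches. Each of these is a boundary branch or is free. Take a minimal generating set $G$ of this kind, and suppose that $g\in G$ has a free factor $\delta$. Consider the ideals
$$J=\{h\mid h=O(g)\text{ on }S\},\qquad J^0=\{h\mid h=o(g)\text{ on }S\}\supseteq\mathfrak mJ.$$

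Let $G_1$ consist of those $g'\in G$ for which $g'=O(g)$ and $g=O(g')$ on $S$. Let $M$ be the set of sums of elements $g's^2$ with $g'\in G\setminus G_1$. Let $K$ be the image of $M\cap J$ in the finite-dimensional space $W=J/\mathfrak mJ$. When an element of $P_\chi\cap J$ is expressed by the generators, every summand lies in $J$. So the image of $P_\chi\cap J$ is $K+\operatorname{cone}(G_1)$.

*Step 1. A linear form $\varphi$ on $W$ which is non-negative on $K$ vanishes on $J^0$.* Let $h\in J^0$. Then $g+\lambda h\in P_\chi$ for every real $\lambda$. Since $|g+\lambda h|\le2|g|$ on the germ $S$, the coefficients of $G_1$ in its image are bounded independently of $\lambda$. Thus $\varphi(g)+\lambda\varphi(h)$ is bounded below, and $\varphi(h)=0$.

*Step 2.* Let $D\subseteq J/J^0$ be the cone of classes of those $h$ for which $h/g$ has a non-negative limit along every half-branch in the interior of $S$. By curve selection, $D$ is closed and pointed, and its interior consists of the classes for which $h/g$ has a positive lower bound. *We claim that $P_\chi\cap J$ maps onto $D$.*

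The image contains the interior of $D$, so it suffices to show that it is closed. For $g'\in G$, the space
$$\{s\mid g's^2\in J\}\,/\,\{s\mid g's^2\in J^0\}$$
has finite dimension. Our image is a linear image of the product of the cones of positive semidefinite tensors on these spaces. Since $D$ is pointed, no non-zero element of this product maps to zero. The image is therefore closed.

*Step 3. The cone $K$ does not map onto $D$.* Suppose that it does. By Step 1, each non-zero $\varphi$ that is non-negative on $K$ is positive on every $g'\in G_1$. Hence $g'$ is interior to $K$. We can then write $g'\equiv\sum c_it_i$ modulo $\mathfrak mJ$, where $c_i>0$ and the $t_i\in M\cap J$ span $W$. By Nakayama's lemma the $t_i$ generate $J$, so $g'=\sum(c_i+m_i)t_i$ with $m_i\in\mathfrak m$. Positive units are squares, so $G_1\subseteq M$. This contradicts minimality.

By Step 2, every boundary point of $D$ comes from $K$, because elements of $G_1$ are interior. A closed pointed cone of dimension at least two is generated by its boundary. So Step 3 forces $\dim J/J^0=1$ and $K\subseteq J^0/\mathfrak mJ$. By Step 1 the convex cone $K$ is dense in $J^0/\mathfrak mJ$, hence equal to it. Thus for $h\in J^0$ both $h$ and $-h$ lie in $P_\chi+\mathfrak mJ$, and
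$$h=O(rg)\text{ on }S\quad\text{for all }h\in J^0.\tag{1}$$

*Step 4.* Choose an essential divisor on which the point $a$ of $\delta$ is finite and outside the trace.

If $a$ is ordinary, then $v(\delta)=ke$ for some $k\ge1$. For $a'\ne a$, the function $\ell_{a'}^k/\delta$ is bounded on $S$ and has non-constant limits, by 1.2.c. This contradicts $\dim J/J^0=1$.

Otherwise $n>1$ and $\operatorname{in}(\delta)=cQ^k$. Take $h_0$ with initial form $Q^{k-1}\tau^{\lceil b/n\rceil}$. Applying 1.2.c to $h_0^n/\delta^n$ gives $h_0=o(\delta)$ on $S$. But $v(h_0)-v(\delta)<n\le v(\mathfrak m)$, so $h_0g/\delta$ violates (1). ∎

**Example 2.** For $S=\{y^3\ge x^4\}$, the element $y$ is in $P$, while $T$ has no element of order one. So $P$ is not finitely generated.

**3. Representations from simple singularities.** A non-unit product $g$ of distinct branches is *simple* if it is smooth or has a singularity of type $A$, $D$ or $E$. We need only one property of such curves: their log canonical threshold exceeds $1/2$ (see [K]). That is, $v(g)<2A$ for every divisor. The relevance of these singularities to sums of squares is known from [S4] and [F].

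**Lemma 3.1:** *Let $a$ be an ordinary point of $F$ outside the trace. Let $g\in P$ be simple, and suppose that $\operatorname{in}(g)$ takes both signs and is negative at both positions over $a$. Then every $\delta$ with $\operatorname{in}(\delta)=\operatorname{in}(\ell_a)^k$, $k\geq 1$, is a sum of elements $g's^2$, where $g'$ divides $g$ and has the signature of $\delta$.*

*Proof.* We first find a factorization $g=g_0g_1$ and elements $s_0,s_1$ with two properties:

*i)* $t_0=g_0s_0^2$ and $t_1=g_1s_1^2$ have value $e$ and independent initial forms;

*ii)* the ideal $(\operatorname{in}(g_0s_0),\operatorname{in}(g_1s_1))$ of $\operatorname{gr}$ contains all forms of degree $>e$.

The sign hypothesis shows that $v(g)$ is even. Write
$$\operatorname{in}(g)=c\,\tau^iQ^j\prod_{\nu=1}^m(Q^n-a_\nu\tau^b),\qquad a_\nu\ne0.$$
If $n=1$, choose $q$ so that $m=0$ or $j\ge1$. For the order valuation we have $v(g)=2$, and we arrange that $\operatorname{in}(g)=c\tau Q$.

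Suppose $m=0$. As $\operatorname{in}(g)$ has even degree and takes both signs, $j\equiv n$ and $i\equiv b$ modulo $2$. The inequality $v(g)<2A$ reads
$$\frac{(2-j)b}{2n}-\frac i2>c'-1.\tag{2}$$
It gives $j\le3$, with $j=1$ if $n=1$. Hence $j\le n$. Since $n+j\ge2$, it also gives $(b-i)/2\ge c'$.

Let $g_0$ be the product of the branches of $g$ with point $0$. Put $s_0=q^{(n-j)/2}$, and choose $s_1$ with initial form $\tau^{(b-i)/2}$. Then (*i*) holds, and the ideal in (*ii*) is $(Q^{(n+j)/2},\tau^{(b+i)/2})$. If $\tau^\alpha Q^\beta$ has degree $>e$ and $\beta\le(n+j)/2-1$, then $\alpha-(b+i)/2$ exceeds the left side of (2). So this integer belongs to $\Gamma'$, which proves (*ii*).

Suppose $m\ge1$ and $n=1$. Then $v(g)<2A$ forces $c'=i=0$ and $j=m=1$. Take the two branches of $g$, and $s_0=s_1=1$.

Suppose $m\ge1$ and $n>1$. Then
$$(n-2)(b-2)+2nc'+ni+bj+(m-1)nb<4.$$
As $v(g)$ is even, we get $c'=j=0$ and $m=1$, and $(n,b,i)$ is $(2,b,0)$, $(2,b,1)$ or $(3,4,0)$. We may assume $\tau=\operatorname{in}(x)$. Let $g_0$ be the curvette dividing $g$, let $s_0=1$, and let $s_1$ be $q$, $x^{(b-1)/2}$ or $x^2$, respectively. The ideal in (*ii*) is $(Q,\tau^b)$, $(Q^2,\tau^{(b+1)/2})$ or $(Q^3,\tau^2)$, and both properties hold.

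Now $\operatorname{in}(t_0t_1)$ is negative at $a$. After scaling the $s_\nu$ and possibly changing the signs of both $g_\nu$, we may therefore take $\ell_a=t_0+t_1$.

Let $\ell$ be any element with the same initial form as $\ell_a$. By (*ii*), we can raise the value of $\ell-g_0s_0^2-g_1s_1^2$ by changing $s_0$ and $s_1$ without changing their initial forms. Repetition gives a formal solution of
$$\ell=g_0\sigma_0^2+g_1\sigma_1^2,\tag{3}$$
and Artin's theorem [A] gives a convergent one. Since $g_0g_1\ge0$ on $S$, both $g_\nu$ have the signature of $\ell$.

Every monomial of degree $>2e$ is divisible in $\operatorname{gr}$ by $Q^n$ or $\tau^b$, because $b>nc'$. By successive approximation and Krull's intersection theorem, an element of value $>ke$ thus lies in $(t_0,t_1)^{k-1}\{h\mid v(h)>e\}$. Applying this to $\delta-\ell_a^k$, we obtain
$$\delta=\sum_{\mu=0}^{k-1}\binom{k-1}{\mu}t_0^\mu t_1^{k-1-\mu}(\ell_a+h_\mu),\qquad v(h_\mu)>e.\tag{4}$$
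It remains to apply (3) to each $\ell_a+h_\mu$. ∎

A gap is *cuspidal* if it has angle zero and is bounded by the two halves of a branch of multiplicity two. In suitable coordinates it is $\{y^2<x^{2k+1}\}$. Let $S^\sharp$ be the union of $S$ and its cuspidal gaps.

**Definition 3.2:** A wide germ $S$ is *admissible* if no boundary branch of $S^\sharp$ has a half in the interior of $S^\sharp$, and one of the following holds.

a) The boundary branches of $S^\sharp$ are smooth, and its tangent cone is symmetric about the origin.

b) The boundary branches of $S^\sharp$ are smooth, and its tangent cone lies in a closed half-plane.

c) In suitable coordinates, the complement of $\{y\ge0,\ y^2\ge x^3\}$ is a gap of $S^\sharp$. The other boundary branches of $S^\sharp$ are smooth.

d) $S^\sharp$ has three sectors, its boundary branches are smooth, and the interior of its tangent cone contains no pair of opposite directions.

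e) In suitable coordinates, $S^\sharp$ is $\{y^3+x^4\ge0\}$ or $\{y^3+x^5\ge0\}$.

**Lemma 3.3:** *Let $S$ be admissible and let $\delta$ be a branch meeting $S^\sharp$ only at the origin. Then some simple natural $g\in P$ is negative on both halves of $\delta$.*

*Proof.* We may assume $S=S^\sharp$. The halves $\alpha,\beta$ of $\delta$ have equal or opposite tangents. Case (e) is trivial.

In case (a) the gaps come in opposite pairs, and $\alpha,\beta$ lie in the union of one pair $G,G'$. Each branch bounding $G$ or $G'$ has one half in $\overline G$ and the other in $\overline{G'}$. We can therefore give all these branches the same signature. Their signs are then not all equal at $\alpha$, nor at $\beta$. Given two non-trivial partitions of a set into two parts, some pair of elements is separated by both. The product of such a pair of branches has type $A$ and is as required.

In cases (b) and (c), let $G_0$ be the gap of angle at least $\pi$. The branches $l_1,l_2$ bounding it have both halves in $\overline{G_0}$, so we may take them in $P$. Then $G_0=\{l_1<0\}\cup\{l_2<0\}$. If $\alpha,\beta\subseteq G_0$, one of $l_1$, $l_2$, $l_1l_2$ will do. When needed, this product has type $A$ in case (b) and type $E_7$ in case (c).

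Any other gap $G$ is bounded by smooth branches $m_1,m_2$, transversal to the $l_i$, whose other halves lie in $G_0$. Choose signs so that $m_1m_2\in P$; this product is negative on $G$. Suppose $\alpha\subseteq G$. If $m_1m_2$ is positive on $\beta$, then $\beta\subseteq G_0$ and some smooth $l_i$ is negative on $\beta$. We then use $l_im_1m_2$, which has type $D$.

In case (d) we may assume that (b) fails. The three sectors then alternate with their opposites. So each boundary branch separates one sector from the other two, and we take it positive on that sector. This divides the boundary branches into three non-empty families, and members of different families are transversal.

A product of one member from each family lies in $P$ and has type $D_4$. On any gap, such a triple product containing the two branches that bound the gap is negative. A product of two members of the same family also lies in $P$. If one of these double products is negative on both $\alpha$ and $\beta$, we are done.

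Otherwise, start with a triple product negative on $\alpha$. If some double product is negative on $\beta$, exchanging its two factors adjusts the sign on $\beta$ without affecting that on $\alpha$. If none is, all triple products have the same sign on $\beta$, and it is negative. ∎

**Proposition 3.4:** *If $S$ is admissible, then $P=T$. If $S=\{x\ge0,\ 0\le y\le x^k\}$ with $k\geq2$, then $P$ is generated by the products of $x$, $y$ and $x^k-y$.*

*Proof.* It suffices to treat $f\in P$ which is, up to sign, a product of distinct branches. We write each free factor, or group of free factors, as a sum of terms with its own signature. Multiplying out then represents $f$.

Let $S$ be admissible. Let $F$ be essential and let $a$ be an ordinary point outside the trace. We claim that some simple natural $g\in P$ is negative on both halves of $\ell_a$. Then 3.1 applies, since $\operatorname{in}(g)$ does not vanish at $a$ and is positive at a general position in $S$.

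If $\ell_a$ misses $S^\sharp$, use 3.3. If both halves lie in the same cuspidal gap, use the equation of the cusp. In the remaining case $\ell_a$ has odd multiplicity and one half in a gap $\{y^2<x^{2j+1}\}$. We show that this cannot happen.

No boundary branch of $S^\sharp$ is tangent to $y=0$. Otherwise one of odd multiplicity would be, and it would enter the interior of $S^\sharp$. So the half-branches tangent to the negative $x$-axis lie all outside $S^\sharp$ or all inside. In the second case the other half of $\ell_a$ also lies in a cuspidal gap, and we may assume that the first gap has the larger exponent.

Let $F_c$ be the divisor with $v(x)=2$ and $v(y)=2j+1$. In both cases $\ell_a$ has point $0$ on $F_c$, and $0$ is not in the trace there. Both $F$ and $F_c$ lie on the chain of exceptional curves leading to $\ell_a$, and they are distinct. Whichever comes later has no finite point in its trace. This is absurd, since both are essential.

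By 1.3, there remain the free factors whose point on some essential $F$ is the special point $0$, outside the trace. Some endpoint of this trace is ordinary. It is the point of a boundary branch, which is singular because $n>1$. For the singular branches in (c) and (e), $0$ lies in the trace. So the branch bounds a cuspidal gap, and $n=2$.

Let $f_0$ be the product of all factors of $f$ with point $0$ on $F$. Different divisors give disjoint groups, by the preceding argument about chains. Since $F$ has a two-sided interval, $v(f)$ is even, and so $\operatorname{in}(f_0)=cQ^{2k}$. For small $\varepsilon>0$, all elements with initial form $Q^2\pm\varepsilon\tau^b$ are positive on $S\setminus\{0\}$. They lie in $T$ by what we have proved. Formula (4), with $t_0=\ell_\varepsilon$ and $t_1=\ell_{-\varepsilon}$, now gives $f_0/c\in T$.

For the horn, all non-empty products of distinct generators are simple. Choose $F$ for a free factor as in 1.3.a, and let $a$ be the point of that factor.

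If $F$ is essential, $a$ is ordinary, since there is no singular boundary branch. On each half of $\ell_a$ some generator is negative, so some product is negative on both. If $F$ is not essential, the connected trace is one point. Then $v$ is monomial in $x,y$ with $b/n<k$, and the generators have initial forms $\tau,Q,-Q$. Some product has the sign of $-aQ^n\tau^b$. In both cases 3.1 applies. ∎

**4. Singular boundary branches.** Throughout this section, $S$ is wide and $P=T$.

**Lemma 4.1:**

a) *No boundary branch has a half in the interior of $S$.*

b) *No divisor has both a one-sided and a two-sided interval.*

c) *If $F$ is essential and $a$ is an ordinary point outside the trace, then $P_\chi=T_\chi$ for the signature $\chi$ of $\ell_a$.*

d) *If $F$ is essential and $n>1$ is odd, then $0$ lies in the trace.*

*Proof.* Let $\alpha$ be a half-branch outside $S$, lying on the branch $\delta$. Choose $w\in\mathfrak m$ positive on $\alpha$ and negative on the other half. By the Łojasiewicz inequality, $\delta^2-w^{2N+1}\in P$ for large $N$. Hence some natural $g\in P$ is negative on $\alpha$.

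If $\alpha$ is very close to a boundary half-branch, the corresponding branch must divide $g$. This proves (a). If $\alpha$ lies on a general curvette of a one-sided interval, then $v(g)$ is odd. So $g$ changes sign on every general curvette, which proves (b).

For (c), choose $a',a''$ close to $a$, one on each side. Then $\ell_{a'}\ell_{a''}\in P$. By 1.3.c, all terms in a representation have value $\ge2e$. Some term $t$ has value $2e$ and initial form negative at $a$. This is a quadratic form in $Q^n,\tau^b$ which is non-negative on an interval, so it has two distinct real roots.

Sorting the factors of $t$ by their points gives $t=t_0t_1$, where $t_0,t_1$ are terms of value $e$. After scaling and a common change of sign, $t_0+t_1$ has the initial form of $\ell_a$, hence its signature. Since $t_0t_1\in P$, we get $t_0\in P_\chi$. Now apply 1.1.

In (d), suppose $0$ is outside the trace. For small $\varepsilon$, the elements $q$, $q^n$ and $\ell_\varepsilon$ have the same signature. By (c), $q$ is a sum of terms with this signature. One of them has initial form $cQ$. So a boundary branch has point $0$, a contradiction. ∎

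**Lemma 4.2:** *Let $F$ be essential and let $a$ be an ordinary point outside the trace. Let $d=1$, or let $d=2$ and suppose that $F$ has a two-sided interval. Then there is a term $gs^2$ with the signature of $\ell_a$ such that*
$$v(gs^2)=e\quad\text{and}\quad v(s)+d\in\Gamma.$$
*Its initial form vanishes at a point of the closure of $\Omega$, the component of the complement of the trace containing $a$. In particular, if $\overline\Omega$ contains no special point, then $\Gamma=\mathbf N$.*

*Proof.* Take a general curvette with a half in $S$, and with both halves in $S$ if $d=2$. Parametrize it primitively by $t$, with $t>0$ in $S$. We may assume that $\ell_a>0$ for $t>0$. Write $[f]_j$ for the coefficient of $t^j$ in $f$.

Choose $h$ of value $e+d$ with $[h]_{e+d}\ne0$. For each real $\lambda$, 4.1.c expresses $\ell_a+\lambda h$ as a sum of terms of the same signature and of value $\ge e$. Suppose the first assertion fails. We claim that, for a constant $B$, all these terms satisfy
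$$[gs^2]_{e+d}\ge-B\,[gs^2]_e.\tag{5}$$

This is clear for terms of order $>e$ in $t$, because for $d=2$ their order is congruent to $e$ modulo $2$. For a term of order $e$, write $s=t^\sigma(c_0+c_1t+\cdots)$. There are finitely many possibilities for $g$ and $\sigma$. As $\sigma+d\notin\Gamma$, the coefficient $c_d$ is a fixed linear function of $c_0,\dots,c_{d-1}$. So the left side of (5) is $O(c_0^2)$ if $d=1$. If $d=2$, it is $\kappa c_1^2+O(c_0^2+|c_0c_1|)$ with $\kappa>0$. This proves (5).

Summing (5) bounds $[\ell_a]_{e+d}+\lambda[h]_{e+d}$ from below for all $\lambda$, which is absurd.

The quotient $\operatorname{in}(gs^2)/\operatorname{in}(\ell_a)$ is a fractional linear function with pole $a$. It is non-negative on the trace, so its zero lies in $\overline\Omega$. If this zero is ordinary, then $gs^2$ is a curvette. In that case $s$ is a unit, and taking $d=1$ gives $1\in\Gamma$. ∎

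**Proposition 4.3:** *Let $\gamma$ be a singular boundary branch. Then either $\gamma$ bounds a cuspidal gap, or there are coordinates in which $\gamma$ is a boundary branch of one of the germs*
$$S_0=\{y\ge0,\ y^2\ge x^3\},\quad\{y^3+x^4\ge0\},\quad\{y^3+x^5\ge0\},$$
*and the complement of $S_0$ is a gap of $S$.*

*Proof.* We treat a branch $\gamma$ with the largest number of characteristic exponents. This number will turn out to be one, so the argument then applies to every $\gamma$.

Let $F$ be the first divisor of which $\gamma$ is a curvette. It is essential and has $n>1$. By the choice of $\gamma$, every boundary branch with an ordinary point on $F$ is a curvette.

By 4.1.a and wideness, whatever lies between two halves of boundary branches with the same tangent half-line lies in a gap. This has two consequences.

First, no other boundary branch has the same point as $\gamma$. Otherwise the two would separate on a later divisor with $n=1$ and $\Gamma\ne\mathbf N$. The arc between their points would contradict 4.2.

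Second, no other boundary branch with an ordinary point has a half on the same side as a half of $\gamma$. For odd $n$, the arc between their points would contradict 4.2 or 4.1.d. For even $n$, one of the two branches would lie inside a gap.

Normalize so that a boundary half of $\gamma$ has position $(1,1)$. Let $S_\pm\subseteq\mathbf R$ be the set of $Q_0$ such that $S$ contains a half-branch with position $(\pm1,Q_0)$. If $S_+$ lies to the left of $1$, then $S_+=(-\infty,1]$, and $n$ is odd by 4.1.a. If either half of $\gamma$ leads to this situation, we choose that half. Otherwise $(0,1)$ is outside the trace. There are four cases:

- I. $n$ is odd and $S_+=(-\infty,1]$.
- II. $n$ is odd and $(0,1)$ is outside the trace.
- III. $n$ is even and $S_+=(-\infty,-1]\cup[1,\infty)$.
- IV. $n$ is even and $S_+=[1,\infty)$.

For $N>e$, let $F_N$ be the divisor obtained by $N-e$ further transforms along $\gamma$. In 1.2 it has data $(\gamma,\Gamma,1,N)$ in place of $(q,\Gamma',n,b)$. Put $F_e=F$.

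Call $N\ge e$ a *test value* if the point of $\gamma$ on $F_N$ is an endpoint of an arc outside the trace. If only one half of $\gamma$ is in $\partial S$, every $N>e$ is a test value. If both are, the test values $N>e$ are those of one parity, and for them $F_N$ has a two-sided interval. In cases II–IV, $e$ is a test value, and this parity is that of $e$.

Apply 4.2 to $F_N$, with $d\notin\Gamma$. The resulting term $gs^2$ has the signature of $\gamma$. Here $s$ is not a unit, so $\gamma$ does not divide $g$. Thus $g$ has the same value on $F_N$ as on $F$. Write this value as $ni+bj$, where $j$ is the order of $\operatorname{in}(g)$ in $Q$ and $i\in\Gamma'$. Absorbing the even part of $j$, we get
$$N=ni+\epsilon b+2\sigma,\qquad \sigma,\ \sigma+d\in\Gamma,\qquad \epsilon\in\{0,1\},\quad\epsilon\equiv j\ (\mathrm{mod}\ 2).\tag{6}$$
We take $d=1$ unless we say otherwise.

For an integer $\sigma$, define $\lambda(\sigma)\in\{0,\dots,n-1\}$ by $\sigma\equiv\lambda(\sigma)b$ modulo $n$. Every $\sigma\in\Gamma$ satisfies $\sigma\ge\lambda(\sigma)b$. In particular,
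$$\text{if $n$ and $\lambda(N)$ are odd and $\epsilon=0$, then }N\ge e+b.\tag{7}$$

*Case I.* Here $\epsilon=0$, since $g$ has constant sign on $S_+$. If every $N>e$ were a test value, some $N<e+n$ would contradict (7). So both halves of $\gamma$ are in $\partial S$. There is a test value $N<e+2n$ with $\lambda(N)=1$, so $b<2n$. Since $b>nc'$ and $c'\ne1$, the branch $q$ is smooth and $\Gamma=\langle n,b\rangle$.

As $S$ meets both sides, the signature determines the parity of $i$. Let $i_0$ be the least $i$ among natural elements prime to $\gamma$ with the signature of $\gamma$. Put $N=ni_0+2(nb-n-b)$. If $N>e$, it is a test value, and (6) gives $nb-n-b\in\Gamma$, which is false. So $N\le e$, that is,
$$(n-2)(b-2)+ni_0\le4.$$
Thus $n=3$, $b\in\{4,5\}$ and $i_0=0$.

An element $g$ realizing $i_0$ has initial form $cQ^j$ with $j$ even. So $\gamma$ has the same sign at all general positions in $S$, and $S_-$ is a single ray ending at $\gamma$. Hence no boundary branch has point $0$, and $g=\pm1$. Thus $\gamma$ has constant sign on $S$. The normal forms of $E_6$ and $E_8$, together with $S_+=(-\infty,1]$, give the second or third germ $S_0$.

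*Case II.* By 4.1.d, $0$ is in the trace. By wideness so is $(-\infty,0)$. If both halves of $\gamma$ are in $\partial S$, then 4.1.b gives $S_+=(-\infty,0]\cup[1,\infty)$, and so $\epsilon=1$.

Translation by $\lambda(1)$ preserves no proper non-empty subset of $\mathbf Z/n$. So there is $l$ with $0\le l\le(n-1)/2$ such that the residue of $l+\lambda(1)$ exceeds $(n-1)/2$. Let $N$ be the least test value with $\lambda(N)\equiv2l+1$. Then $N\le e+2n-2$.

If $\epsilon=1$, then $\lambda(\sigma)=l$ and $2(\sigma+1)\ge e+b$. This gives $N\ge e+2b-2$, a contradiction. So $\epsilon=0$. Then only one half of $\gamma$ is in $\partial S$, and $N<e+n$. By (7), $2l+1=n$ and $N=e$. But then the initial form of $gs^2$ vanishes at a special point of $[0,1]$. So it is $cQ^n$, and $\epsilon=1$. This case does not occur.

*Case III.* The test values are the even numbers $N=2\rho\ge e$. Hence $\epsilon=0$ and $\rho=\sigma+ni/2$.

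Suppose $n\ge4$. Since $2\le\lambda(2)\le n-2$, we can choose $\rho$ with
$$e/2\le\rho<e/2+n,\qquad \lambda(\rho)>n/2,\qquad 0<\lambda(\rho+2)<n/2.$$
Indeed, take $\lambda(\rho)=n-1$ if $\lambda(2)\le n/2$, and $\lambda(\rho)=n/2+1$ otherwise. Use $d=2$. If $i$ is even, then $\lambda(\sigma)>n/2$ and $\sigma\le\rho$. If $i$ is odd, then $\lambda(\sigma+2)>n/2$ and $\sigma+2\le\rho$. Either way $\rho\ge e/2+b$, a contradiction.

So $n=2$. Suppose that $q$ is singular. The odd elements of $\Gamma$ are at least $b$, and neither $2$ nor $b+2$ is in $\Gamma$.

If $q$ has even multiplicity, the two sides have the same tangent half-line. Then $S_-=\mathbf R$, and $i$ is even because $\gamma$ has constant sign on $S$. Take $\rho=b$ and $d=2$. The number $\sigma=b-i$ is odd, so $i=0$ and $b+2\in\Gamma$.

If $q$ has odd multiplicity, take $\rho=b+1$ and $d=1$. One of $\sigma,\sigma+1$ is odd, so $i\le2$. Since $1,2\notin\Gamma'$, again $i=0$ and $b+2\in\Gamma$.

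Both conclusions are false. Hence $q$ is smooth, and $\gamma$ bounds a cuspidal gap.

*Case IV.* Every $N\ge e$ is a test value. Both halves of $\gamma$ lie in the closure of one gap, so $\gamma$ has constant sign on $S$. Choose $l$ with $0\le l<n/2$ such that the residue of $l+\lambda(1)$ is at least $n/2$. Choose $N<e+n$ with $\lambda(N)=2l+1$.

Then $N$ is odd, so $\epsilon=1$ and $2\sigma<e$. Hence $\lambda(\sigma)=l$ and $2(\sigma+1)\ge e$. Now (6) gives $ni+b\le n+1$. So $i=0$, $b=n+1$, and $q$ is smooth.

Since $j$ is odd, some boundary branch $\gamma'$ has point $0$. Its boundary half is on the negative side. As $F$ has a one-sided interval, 4.1.b shows that $S_-$ is a single ray ending at $0$. So $\gamma$ and $\gamma'$ are the only boundary branches with finite points, and $g=\pm\gamma'$.

If $n\ge4$, test the value $e+2$ as well. In its representation (6) we have $\epsilon=0$, and $i$ is even because $S$ meets both sides. So $\lambda(\sigma)=n/2+1$, which contradicts $\sigma\le e/2+1$.

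Thus $(n,b)=(2,3)$, $N=7$ and $j=1$. The branch $\gamma'$ is smooth, meets $\gamma$ with multiplicity $3$, and has constant sign on $S$. The normal form of $E_7$ gives the first germ $S_0$. ∎

**5. The local theorem.** We need one more restriction, this time on smooth boundary branches.

**Lemma 5.1:** *Let $S$ be wide, with $P=T$. Let $G$ be a gap bounded by smooth branches $m_1,m_2$. Suppose either that their other halves lie in a cuspidal gap, or that all directions opposite to those of $\overline G$ are interior to the angle of another gap. Then some smooth branch transversal to $m_1$ has constant sign on $S$.*

*Proof.* The hypothesis implies that $m_1,m_2$ are the only boundary branches with a half in $\overline G$. It also implies that they have the same signature, up to sign.

Take $m_1=y$, and let $j$ be the intersection number of $m_1$ and $m_2$. Let $v(x)=1$ and $v(y)=j+1$. For $\kappa$ of suitable sign, the curvette $y+\kappa x^{j+1}$ has one half in $G$ and one in the other gap. By 4.1.c it is a sum of terms with its own signature.

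One of these terms has value $j+1$ and is not divisible by $y$. It changes sign across $G$, so it is divisible by $m_2$, which has value $j$. The quotient is the required branch. ∎

**Theorem 5.2:** *For a wide germ $S$, the following are equivalent: $P$ is finitely generated; $P=T$; $S$ is admissible. For a horn, $P$ is finitely generated if and only if the boundary branches are smooth.*

*Proof.* Let $S$ be wide. By 2.1 and 3.4, it remains to show that $P=T$ implies admissibility.

Suppose a boundary branch of $S^\sharp$ enters the interior of $S^\sharp$. By 4.1.a it has a half in a cuspidal gap. Its other half bounds a gap $G$ in the opposite direction. By 4.1.b for the order valuation, $G$ has angle zero, and by 4.3 its boundary branches are smooth. Then 5.1 gives a transversal smooth branch of constant sign. This is impossible, since $S$ contains half-branches in both directions.

Suppose next that $S^\sharp$ has a singular boundary branch, so that one of the germs $S_0$ of 4.3 occurs. The complement of $S_0$ is the only gap of angle $\pi$, so all other gaps of $S^\sharp$ have smooth boundary branches. For the first $S_0$ we obtain 3.2.c. For the other two, every smooth branch enters the interior of $S$. Then 5.1 excludes any further gap of $S^\sharp$, and we obtain 3.2.e.

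Now let all boundary branches of $S^\sharp$ be smooth, and suppose that 3.2.b fails. If the tangent cone has a pair of opposite interior directions, it is symmetric by 4.1.b. Otherwise consider the arcs of directions of the sectors of $S^\sharp$, together with their opposites. These arcs have disjoint interiors. No smooth branch has constant sign on $S$, so by 5.1 the two kinds of arcs alternate around the circle. In particular the number of sectors is odd, and it is at least three.

Take a general direction in $S$ as the positive $x$-axis, and let $v(x)=2$, $v(y)=3$. Then $y^2+x^3\in P$. Every natural $g$ has initial form $c\tau^{\operatorname{ord}g}$. Comparing initial forms in a representation of $y^2+x^3$, we find a natural $g\in P$ of order $1$ or $3$. Its leading form changes sign between any two consecutive arcs. So there are at most six arcs, and 3.2.d holds.

A horn with smooth boundary branches has the form $\{x\ge0,\ 0\le y\le x^k\}$, and 3.4 applies. Suppose instead that a horn has a singular boundary half-branch $\alpha$. Choose coordinates in which $x>0$ and $y\sim x^\theta$ on $\alpha$, where $k<\theta<k+1$ for an integer $k\geq1$. For $f\in\mathcal O$, let $\beta(f)$ be the coefficient of $y$ and $\mu_j(f)$ that of $x^j$.

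Suppose that $P$ has a finite generating set. A summand $gs^2$ can have $\beta\ne0$ only if $s$ is a unit.

If no half-branch in $S$ satisfies $y\ge\varepsilon x^k$ for some $\varepsilon>0$, then $x^k-\lambda y\in P$ for all $\lambda>0$. Restricting a representation to $\alpha$, we see that each summand has $\mu_j=0$ for $j<k$, that $\mu_k\ge0$, and that $\mu_k>0$ if $\beta<0$. There are finitely many generators, so $\beta\ge-B\mu_k$ on all summands, for a fixed $B$. Summation gives $\lambda\le B$.

Otherwise $S$ lies above $\alpha$, and $y-\lambda x^{k+1}\in P$ for all $\lambda$. Now each summand has $\mu_j=0$ for $j\le k$ and $\beta\ge0$, and $\mu_{k+1}\ge0$ if $\beta=0$. So $\mu_{k+1}\ge-B\beta$, and again $\lambda\le B$. Both cases are contradictory. ∎

**6. Compact sets.** Now let $S\subseteq\mathbf R^2$ be a compact semialgebraic set which is the closure of its interior. We assume that its germ at each boundary point is wide or a horn.

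Let $c_1,\dots,c_m$ be irreducible polynomials defining the components of the Zariski closure $C$ of $\partial S$. For $I\subseteq\{1,\dots,m\}$ put $c_I=\prod_{i\in I}c_i$. Write $\mathcal O_p$ for the ring of analytic germs at $p$. A natural element of $\mathcal O_p$ is *algebraic* if it is a unit times a polynomial. It is then a unit times some $c_I$.

**Lemma 6.1:** *Let $Z\subseteq S$ be finite, and let $\chi:S\setminus Z\to\{\pm1\}$ be locally constant. For each $p\in Z$, let $h_p\in\mathcal O_p$ satisfy $\chi h_p>0$ on $S\setminus Z$ near $p$. Then for every $N$ there is a polynomial $h$ with $\chi h>0$ on $S\setminus Z$ and $h\equiv h_p$ modulo $\mathfrak m_p^N$ for all $p\in Z$.*

*Proof.* Increase $N$ and let $h_0$ be a polynomial with the required jets. Put $\rho=\prod_{p\in Z}|z-p|^{2N}$. By the Łojasiewicz inequality we may assume that $\chi h_0\ge\rho$ on $S$ near $Z$. Choose a continuous function $\varphi$ on $S$, zero near $Z$, with $\chi(h_0+\rho\varphi)\ge\rho$ on $S\setminus Z$. Then approximate $\varphi$ uniformly by a polynomial. ∎

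**Theorem 6.2:** *$P(S)$ is finitely generated if and only if the following hold.*

1) *$C$ meets the interior of $S$ in a finite set.*

2) *The germ of $S$ at each boundary point is admissible, or is a horn with smooth boundary branches.*

3) *For each $p\in\partial S$ and each $I$, some natural element of $\mathcal O_p$ has the signature of $c_I$, and every such natural element is algebraic.*

Conditions (2) and (3) are automatic except at the finitely many singular points of $C$. The last part of the proof is a version, for polynomials of varying sign, of Scheiderer's local-global principle ([S2], Corollary 3.17).

*Proof.* Suppose $P(S)$ is generated by $f_1,\dots,f_k$, products included. Then $S=\{f_1\ge0,\dots,f_k\ge0\}$. So each $c_i$ divides some $f_j$ to odd order, and cannot vanish on an arc in the interior of $S$. This proves the necessity of (1). We assume (1) from now on.

Let $Y$ be the finite set of points at which $S$ has more than one sector. The sign of $c_I$ extends to a locally constant function $\chi_I$ on $S\setminus Y$. At each $p\in S$ there is $w_p\in\mathcal O_p$ with $\chi_Iw_p>0$ on $S\setminus\{p\}$ near $p$. To obtain it, perturb each boundary branch dividing $c_I$ so that both its halves lie in gaps. By 6.1 there is a polynomial $w_I$ with $\chi_Iw_I>0$ on $S\setminus Y$.

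*Necessity of (2) and (3).* Let $h$ be a polynomial with $c_Ih\in P(S)$. In a representation of $c_Ih$, every summand $f_js^2$ vanishes on the boundary arcs lying on $c_I=0$. So it is divisible by $c_I$. Hence $h$ is a sum of elements $f_j's'^2$, where
$$f_j'=f_jc_I/\gcd(f_j,c_I)^2.$$

Fix $p$ and let $\chi$ be the signature of $c_I$ at $p$. For $h\in P_\chi\subseteq\mathcal O_p$, apply 6.1 with the germ $h+r^{2N}w_p$ at $p$. It shows that the equation $h=\sum f_j'(a_j^2+b_j^2)$ is solvable modulo every power of $\mathfrak m_p$. Such an equation has a formal solution by [PP], and then a convergent one by [A]. Thus the polynomials $f_j'$ generate $P_\chi$.

Taking $I=\emptyset$, we get (2) from 5.2. The first half of (3) follows from 2.1 for wide germs, and is trivial for horns. Finally, let $g\in P_\chi$ be natural. Every summand in a representation of $g$ is divisible by $g$, so one of them is a unit times $g$. Since $g$ is square-free, it is a unit times some $f_j'$.

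*Sufficiency.* Write $\mathfrak a_Z$ for the ideal of a finite set $Z$ in $\mathbf R[x,y]$. For each $I$ we choose a finite set $H_I$ of polynomials $h$ with $c_Ih\in P(S)$, having two properties:

*i)* $H_I$ contains the elements $w_I\pm\beta$, where $\beta$ runs over generators of a power of $\mathfrak a_Y$;

*ii)* at every $p\in S$, the set $H_I$ generates $P_\chi$ for the signature $\chi$ of $c_I$.

The Łojasiewicz inequality permits (*i*). For (*ii*), the polynomials $w_I$ and $c_iw_{I\triangle\{i\}}$ suffice at interior points and at non-singular points of $C$.

At each remaining wide germ, $P_\chi$ is generated by natural elements, by (2), (3), 3.4 and 1.1. Each is a unit times some $c_{I'}$. By 6.1 there is a polynomial $w$ with $w(p)\ne0$ and with sign $\chi_I\chi_{I'}$ on $S\setminus Y$. We include $c_{I'}w$. At a horn we do the same, and also include the multiples of these elements by a polynomial in $P(S)$ which can serve as the coordinate $x$ in 3.4. Such a polynomial exists by 6.1.

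Let $U$ be the preordering generated by all $c_Ih$ with $h\in H_I$. By (*ii*) and the separation argument at the start of the proof of 4.1, these generators define $S$ in a neighborhood of $S$. Add the equation of a large disc, and a polynomial that is positive on $S$ and negative on the rest of the disc outside that neighborhood. Now $U$ is finitely generated and defines $S$. By Schmüdgen's theorem it contains every polynomial strictly positive on $S$. We show that $U=P(S)$.

A non-zero $f\in P(S)$ has the form $s^2c_Ih$, where $h$ has finitely many zeros in $S$. Let $Z$ consist of these zeros and $Y$. Let $b_1,\dots,b_l$ generate $\mathfrak a_Z^N$, and put $\sigma=\sum b_i^2$. For large $N$ we have $\chi_I(h-\sigma w_I)\ge0$ on $S$ near $Z$.

Start a list $t_1,t_2,\dots$ with the polynomials $(w_I\pm\beta)(b_i\pm b_j)^2$, scaled so that their sum is $\sigma w_I$. They generate an ideal $\mathfrak b$ containing a power of $\mathfrak a_Z$.

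At each $p\in Z$, write $h-\sigma w_I$ as a sum of elements $h's'^2$ with $h'\in H_I$. Replace each $s'$ by a polynomial which agrees with it to high order at $p$ and vanishes to high order at the other points of $Z$. Add the resulting polynomials to the list. With $u=\sum t_i$ and $\mathfrak c=(t_1,t_2,\dots)$, we then have
$$h-u\in\mathfrak a_Z\mathfrak b\subseteq\mathfrak a_Z\mathfrak c.$$

For $p\in S\setminus Z$, the number $\kappa=h(p)/u(p)$ is positive, and $h-\kappa u\in\mathfrak c\cap\mathfrak a_p=\mathfrak a_p\mathfrak c$. So for every $p\in S$ there is an identity $h=\sum a_it_i$ with polynomials $a_i$ that are positive at $p$.

Combine finitely many of these identities by a partition of unity on $S$, approximated by polynomials with sum $1$. This gives $h=\sum a_it_i$ with all $a_i>0$ on $S$. Then $a_i\in U$ and $c_It_i\in U$, so $f\in U$. ∎

**7. Applications.** We first deduce the theorem of the introduction. A topological surface with boundary has one sector at each boundary point, so 6.2 applies to it. An admissible germ with one sector and one gap is the complement of a cuspidal gap, or falls under 3.2.b, 3.2.c or 3.2.e. In 3.2.b it is a half-plane or is bounded by two smooth branches with odd intersection number. Together with the smooth horns, this gives the list.

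Since there is only one sector, condition (1) implies that every boundary branch has constant sign on the germ. So condition (3) of 6.2 says that each boundary branch is algebraic. This is condition (3) of the introduction. ∎

For optimization, the theorem has the following meaning.

**Corollary 7.1:** *Let $S$ be as in Section 6. The conditions of 6.2 hold if and only if $S$ has a description $\{g_1\ge0,\dots,g_k\ge0\}$ such that, for every polynomial $f$,*
$$f-\min_Sf=\sigma_0+\sigma_1g_1+\cdots+\sigma_kg_k$$
*with sums of squares $\sigma_j$.*

*Proof.* Such a description generates $P(S)$. Conversely, the products of a finite set of generators of $P(S)$ form such a description. ∎

**Examples 7.** Let $\Delta$ be the closed unit disc.

**a.** The curve $y^3=x^4$ cuts $\Delta$ into two closed domains. For $\Delta\cap\{y^3\le x^4\}$ the preordering is finitely generated. For the convex domain $\Delta\cap\{y^3\ge x^4\}$ it is not.

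**b.** The preordering of $\Delta\cap\{y^2\ge x^{2k+1}\}$ is finitely generated for all $k\ge1$. That of its upper half, $\Delta\cap\{y\ge0,\ y^2\ge x^{2k+1}\}$, is finitely generated only for $k=1$.

**c.** The loop $\{x\ge0,\ y^2\le x^2(1-x)\}$ satisfies (1) and (2), its germ at the origin being a quadrant. It violates (3), because both sides of the quadrant lie on one irreducible cubic. Thus the analytic types of the boundary germs do not by themselves decide finite generation.
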